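\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\eps{{\epsilon}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\CP{{\mathbb C\mathbb P}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\ov{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{compatibility}[lemma]{Compatibility Condition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Realization of unfolded Stokes matrices]
{A short proof of the realization theorem for unfolded Stokes matrices}
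\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stokes phenomenon, unfolding, confluence, monodromy, moduli space,
Birkhoff normal form}

\begin{abstract}
We give a short proof of the realization theorem of Hurtubise and Rousseau
for generic unfoldings of a nonresonant irregular singularity of Poincar\'e
rank $k$: unfolded Stokes matrices which satisfy the compatibility condition
come from an analytic family of rational systems. An inverse problem is
solved only for the unperturbed singularity. The passage to the unfolding
uses the finite-dimensional inverse function theorem and Riemann's extension
theorem, and needs no hypothesis at the nonzero points of the discriminant.
The original theorem has a last clause, which gives a polynomial family in
the irreducible case. We show by an example that this clause is false as
stated, and we prove a corrected version.
\end{abstract}

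\maketitle

\section{Introduction}

Consider a germ of linear system $x^{k+1}y'=A(x)y$, with $k\geq1$ and
$y\in\C^n$, whose leading matrix has distinct eigenvalues. Its analytic class
is determined by a diagonal formal normal form and $2k$ triangular Stokes
matrices, and a theorem going back to Birkhoff says that these can be
prescribed freely \cite{Ma,Si}. The singular point splits into $k+1$ points
in the generic unfolding
\begin{equation}\label{family}
p_\eps(x)y'=A(\eps,x)y,\qquad
p_\eps(x)=x^{k+1}+\eps_{k-1}x^{k-1}+\dots+\eps_0 .
\end{equation}
After work of Ramis \cite{Ra} and Glutsyuk \cite{G}, such families were
classified by Lambert and Rousseau \cite{LR1} for $k=1$, and by Hurtubise,
Lambert and Rousseau \cite{HLR} in general. The complement of the
discriminant in $\eps$-space is covered by finitely many
\emph{Douady--Sentenac (DS) domains} $S_s$, and the modulus consists of a
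formal normal form and of $2k$ Stokes matrices over each $S_s$.

These matrices are no longer free, since two overlapping DS domains must
describe the same monodromy. This is the \emph{compatibility condition}. The
realization theorem of Hurtubise and Rousseau \cite[Theorem~5.1]{HR},
obtained earlier for $k=1$ in \cite{LR2}, says that compatible data with
suitable limits always come from a family \eqref{family}, which can moreover
be taken rational.

The proof in \cite{HR}, the only one we know of for general $k$, solves an
inverse problem for every value of $\eps$. This requires Sobolev estimates on
spiralling sectors which stay uniform as singular points collide. The
solutions are then extended to $\CP^1$ and made rigid so that they can be
glued. Finally they are continued to the regular points of the discriminant,
and to the other points by Hartogs' theorem. Rousseau and Teyssier \cite{RT}
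follow a similar plan for saddle-nodes.

We solve the inverse problem only at $\eps=0$. This gives a
finite-dimensional family of systems, parametrized by their own Stokes data
$v$, and we unfold it by replacing $x^{k+1}$ with $p_\eps$. For
$\eps\in S_s$, the map which sends $v$ to the unfolded Stokes data is close
to the identity. Hence exactly one value $v_s(\eps)$ produces the prescribed
data. For generic $\eps$ this map factors through the monodromy, so the
compatibility condition forces $v_s=v_{s'}$. We obtain one bounded analytic
function outside the discriminant, and Riemann's extension theorem finishes
the proof. The only estimate needed for $\eps\neq0$ is the differential
inequality \eqref{cone}.

The ingredients have well-known sources. The flags of solutions are those of
\cite{HLR}, and we handle them with the quadratic forms familiar from the
theory of exponential dichotomies \cite{Co}. Their relation to eigenvectors
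of the monodromy is used in \cite{G,LR1}. The construction at $\eps=0$
follows Malgrange \cite{Ma}. Glueing by uniqueness is also the principle of
\cite{HR}, and finite-dimensional versal families appear in the work of
Kostov \cite{K}. Our contribution is to draw both existence and uniqueness
from the inversion of one finite-dimensional map.

Rational forms play no part in this argument. We derive them afterwards, by
the methods of Plemelj and Bolibruch \cite{Bo,IY}, and the full statement is
Theorem~\ref{main}. It contains the theorem of \cite{HR}, under weaker
hypotheses, with one exception. The last clause of that theorem asserts that
a family which is irreducible at $\eps=0$ has a polynomial form of degree $k$
depending analytically on $\eps$. Example~\ref{counter} shows that this can
fail, by a mechanism which Klime\v{s} \cite{Kl} observed for resonant
singularities. We prove that the polynomial form exists for each small
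$\eps$, and that it can be taken analytic in $\eps$ when the total monodromy
is analytically triangularizable.

\section{Preliminaries}

\subsection{Conventions}
As in \cite{HR}, we work with germs at $\eps=0$, and the polydisk in
$\eps$-space is reduced whenever necessary. We write $\Sigma_0$ for the
complement of the discriminant in this polydisk, and $\D_r=\{|x|<r\}$. We fix
$k\geq1$, $n\geq2$ and analytic formal invariants
$$\Lambda(\eps,x)=\Lambda_0(\eps)+\dots+\Lambda_k(\eps)x^k
=\diag\big(\lambda_1(\eps,x),\dots,\lambda_n(\eps,x)\big).$$
A family has the \emph{formal normal form} $p_\eps y'=\Lambda y$ if it is
analytically equivalent to one with $A\equiv\Lambda \bmod p_\eps$. The letter
$F$ denotes a diagonal fundamental solution of the normal form. The numbers
$\lambda_l=\lambda_l(0,0)$ satisfy $\re\lambda_1>\dots>\re\lambda_n$, and
$\delta\in(0,\pi/2)$ and $c>0$ are such that
\begin{equation}\label{gap}
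\re\big(e^{i\theta}(\lambda_m-\lambda_{m+1})\big)\geq 2c
\qquad(|\theta|\leq\delta,\ 1\leq m<n).
\end{equation}

We call $\eps\in\Sigma_0$ \emph{resonant} if one of the numbers
$$\frac{\lambda_l(\eps,x_*)-\lambda_{l'}(\eps,x_*)}{p_\eps'(x_*)},
\qquad l\neq l',\quad p_\eps(x_*)=0,$$
is an integer. The resonant values form an analytic subset of the connected
manifold $\Sigma_0$. It is a proper subset, because along the curve
$p_\eps=x^{k+1}-u^{k+1}$ each of these numbers has a pole at $u=0$, and so is
not constant.

\subsection{DS domains and their sectors}\label{sec:DS}
We recall the geometry which enters the definition of the modulus; see
\cite{DS,HLR} and \cite[\S\S2.2--2.4]{HR}. Indices $j$ are taken modulo $2k$,
and $V_j$ is the sector $|k\arg x-(j-1)\pi|\leq\delta$, $x\neq0$.

\begin{definition}
A \emph{$j$-path} for $p_\eps$ is a path $x:[0,\infty)\to\ov\D_r$ which
starts on the arc $V_j\cap\partial\D_r$ and satisfies
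$$dx=p_\eps(x)\,dt,\qquad t=(-1)^j\big(\tau+ih(\tau)\big),\quad \tau\geq0,$$
where $h$ is a real Lipschitz function with $h(0)=0$ and
$|h'|\leq\tan\delta$. Convergence of paths means uniform convergence of $x$
and $t$ on bounded intervals.
\end{definition}

By the Arzel\`a--Ascoli theorem, a sequence of $j$-paths for $p_{\eps_\nu}$
with $\eps_\nu\to0$ has a subsequence converging to a $j$-path for $p_0$.
Along the latter $x^{-k}=x(0)^{-k}-kt$, so it stays in $V_j$ and tends to
$0$.

The DS domains are finitely many complex manifolds $S_s$, \'etale over
$\Sigma_0$, which together cover it. We write $\eps$ both for a point of
$S_s$ and for its image. Given $r$, each small $\eps\in S_s$ comes with a
decomposition of $\ov\D_r$, of which we use only two features.
\begin{itemize}
\item[(a)] The zeros of $p_\eps$ are the vertices of an embedded tree, whose
$k$ edges are the \emph{gates}. A \emph{separatrix} $\gamma_j$ runs from each
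arc $V_j\cap\partial\D_r$ to a zero, and the indices of those ending at a
given zero have the same parity. These curves cut the disk into $2k$ simply
connected sectors $\Omega_j$, bounded by $\gamma_j$, a gate, $\gamma_{j+1}$
and an arc of $\partial\D_r$. The figure moves by an isotopy when $\eps$
moves in $S_s$.
\item[(b)] Up to a homotopy of a compact piece in the complement of the
zeros, $\gamma_j$ is a $j$-path which depends continuously on $\eps$.
\end{itemize}
Solutions continue along homotopies, so we identify $\gamma_j$ with this
$j$-path. Our base point is $x_b=re^{-i\pi/(2k)}$, on the boundary of
$\Omega_0=\Omega_{2k}$.

\begin{remark}
The separatrices are first drawn in the whole plane, as curves coming from
$\infty$ whose slope in the time $t$ is at most some $\kappa$. Since
$\delta$ can be slightly increased, we may assume $\kappa<\tan\delta$. Here
is why (b) then holds for any $r$. For small $\eps$, the function
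$t=\int_\infty^x dx/p_\eps$ is a $k$-fold covering of a large punctured disk
by a punctured neighbourhood of $\infty$, and it maps $\{|x|\geq r\}$ into
$\{|t|<b\}$, where $b=2/(kr^k)$. Start the separatrix at its last crossing of
$\partial\D_r$ before it first leaves this neighbourhood. A later passage
near $t=0$ is a graph $t=u+if(u)$, with for instance $f(0)>0$. Replace $f$ by
$\max(f,\ b/\cos\delta-|u|\tan\delta)$. The new graph avoids $\{|t|<b\}$.
Since $f(u)>-\kappa|u|$, the change is confined to an interval independent of
$\eps$.
\end{remark}

\subsection{The flag along a separatrix}
In the rest of this section we consider a system $p_\eps y'=A(x)y$ on
$\ov\D_r$, where $A\equiv G\Lambda G^{-1}\bmod p_\eps$ for a constant matrix
$G$, and
\begin{equation}\label{small}
\|A-\Lambda_0(0)\|<c/2,\qquad \|\Lambda-\Lambda_0(0)\|<c/2
\qquad\text{on }\ov\D_r .
\end{equation}
Let $\gamma$ be a $j$-path; the value $\eps=0$ is allowed. For $1\leq m<n$
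put $\mu_m=(\lambda_m+\lambda_{m+1})/2$, and let $W_m$ be the space of
solutions along $\gamma$ for which $e^{-\mu_mt}y$ is square integrable in
$\tau$. By \eqref{gap} these spaces are nested. They form the \emph{flag} of
growth rates, which is invariant under analytic equivalence. Set
$$q_m(y)=(-1)^j\Big(\sum_{l\leq m}|y_l|^2-\sum_{l>m}|y_l|^2\Big),\qquad
N_m=\begin{cases}\langle e_1,\dots,e_m\rangle,& j\text{ odd},\\
\langle e_{m+1},\dots,e_n\rangle,& j\text{ even}.\end{cases}$$
Thus $q_m$ is negative definite on $N_m$ and positive definite on
$N_m^\perp$. A fundamental solution $X$ is \emph{adapted} to the flag if
$W_m=X\cdot N_m$ for all $m$.

\begin{lemma}\label{flag}
\begin{enumerate}
\item A solution lies in $W_m$ if and only if $q_m(y)\leq0$ all along
$\gamma$. Moreover $\dim W_m=\dim N_m$.
\item The flag, read at the initial point of $\gamma$, depends continuously
on $(\eps,A,\gamma)$.
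\item A fundamental solution $HF$ with $H$ bounded along $\gamma$ is adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=e^{-\mu_mt}y$ and $w=1+ih'$, so that $dz/d\tau=(-1)^jw(A-\mu_m)z$. By
\eqref{gap}, $\re(w(\lambda_l-\mu_m))$ is at least $c|w|$ for $l\leq m$, and
at most $-c|w|$ for $l>m$. Since $|w|\geq1$, \eqref{small} gives
\begin{equation}\label{cone}
\frac{d}{d\tau}\,q_m(z)\geq c|z|^2 .
\end{equation}
If $q_m(z)\leq0$ throughout, then $c\int_0^\infty|z|^2\leq-q_m(z(0))$. If
$q_m(z(\tau_0))>0$, then $|z|^2\geq q_m(z)\geq q_m(z(\tau_0))$ for
$\tau\geq\tau_0$, and $z$ is not square integrable. This proves the criterion
in (1). In particular no nonzero solution in $W_m$ starts in $N_m^\perp$, so
$\dim W_m\leq\dim N_m$. Conversely, the solutions which lie in $N_m$ at time
$T$ satisfy $q_m\leq0$ on $[0,T]$. Any limit point of these spaces in the
Grassmannian, as $T\to\infty$, is contained in $W_m$.

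For (2), the inequality $q_m(y)\leq0$ passes to the limit at each fixed time.
Hence any limit point of the spaces $W_m$ is contained in the space $W_m$ of
the limiting data, and the dimensions agree.

For (3), if $e_l\in N_m$, then the $l$-th column of $e^{-\mu_mt}HF$ is
$$O\Big(\exp\re\int(\lambda_l(\eps,x)-\mu_m)\,dt\Big)=O(e^{-c\tau/2}).$$
So $HF\cdot N_m\subset W_m$, and again the dimensions agree.
\end{proof}

\subsection{Stokes matrices and monodromy}\label{sec:stokes}
Let $\eps\in S_s$, and suppose that on each $\Omega_j$ the flags along
$\gamma_j$ and $\gamma_{j+1}$ are transverse. There is then a fundamental
solution $X_j$ on $\Omega_j$ adapted to both, unique up to a diagonal factor
on the right. The \emph{Stokes matrices} are defined by
$$X_j=X_{j-1}C_j\quad\text{across }\gamma_j .$$
They are upper triangular for odd $j$ and lower triangular for even $j$. (In
\cite{HR}, $C_{2j-1}$ and $C_{2j}$ are written $C_j^U$ and $C_j^L$.) We scale
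the $X_j$ so that $C_2,\dots,C_{2k}$ are unipotent. The remaining freedom is
$X_j\mapsto X_jK$, with one diagonal matrix $K$, and it replaces $C_j$ by
$K^{-1}C_jK$. The transition matrices across the gates are the \emph{gate
matrices}.

\begin{lemma}\label{nonres}
Let $\eps\in S_s$ be nonresonant.
\begin{enumerate}
\item Let $\gamma_j$ end at $x_*$. The monodromy of the loop which follows
$\gamma_j$, turns around $x_*$ and comes back has the simple eigenvalues
$\exp(2\pi i\lambda_l(\eps,x_*)/p_\eps'(x_*))$, and $W_m$ is the sum of the
eigenlines with $e_l\in N_m$.
\item If the flags are transverse, then the diagonal part of $C_1$ is
$e^{-2\pi i\Lambda_k(\eps)}$, and the gate matrices are the diagonal gate
matrices of the normal form.
\end{enumerate}
\end{lemma}

\begin{proof}
At the Fuchsian point $x_*$ no two exponents differ by an integer. So there
is a fundamental solution $HF$ with $H$ analytic and invertible at $x_*$
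\cite[\S16]{IY}, and (1) follows from Lemma~\ref{flag}(3).

All branches of $HF$ define the same flag, so all sectors with a corner at
$x_*$ share this flag. Two sectors separated by a gate therefore share both
their flags, and the gate matrices are diagonal. The monodromy around $x_*$
is a product of the Stokes and gate matrices of the curves ending there, or
of their inverses. Its diagonal part is
$\exp(2\pi i\Lambda(\eps,x_*)/p_\eps'(x_*))$. Root the tree at the end of
$\gamma_1$. Working from the leaves, these $k+1$ equations determine first
the $k$ gate matrices and then the diagonal part of $C_1$. The equations do
not involve $A$, so we may compute with $A=\Lambda$. Then $X_1,\dots,X_{2k}$
are the successive continuations of $F$ along $\partial\D_r$, and
$C_1=e^{-2\pi i\Lambda_k(\eps)}$.
\end{proof}

Accordingly, a collection $C=(C_1,\dots,C_{2k})$ is called \emph{normalized}
if
\begin{equation}\label{CU}
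C_1=e^{-2\pi i\Lambda_k(\eps)}U_1,\qquad C_j=U_j\quad(2\leq j\leq 2k),
\end{equation}
where the $U_j$ are unipotent, and alternately upper and lower triangular.
Any normalized collection, together with the gate matrices of the normal
form, glues the sectors into a flat bundle on the punctured disk. We denote
its monodromy representation, in the frame over $\Omega_0$, by
$\cM_{s,\eps}(C)$. For diagonal $K$ we have
$\cM_{s,\eps}(KCK^{-1})=K\cM_{s,\eps}(C)K^{-1}$. If $C$ comes from a system,
with $\eps$ nonresonant, then the fundamental solution equal to $I$ at $x_b$
has the monodromy representation
\begin{equation}\label{monodromy}
X_0(x_b)\,\cM_{s,\eps}(C)\,X_0(x_b)^{-1}.
\end{equation}

\section{Realizing the data over one DS domain}

\subsection{A family of systems at $\eps=0$}
We start with the Birkhoff--Malgrange--Sibuya theorem, with the Stokes
matrices as parameters. For $1\leq j\leq2k$, let $\widehat\Omega_j$ be the
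sector $(j-1)\pi-\delta\leq k\arg x\leq j\pi+\delta$, which begins with $V_j$
and ends with $V_{j+1}$. Let $F_1,\dots,F_{2k}=F_0$ be the successive
continuations of $F$ to these sectors, for $\eps=0$. Fix a collection
$U^0=(U^0_1,\dots,U^0_{2k})$ as in \eqref{CU}.

\begin{proposition}\label{zero}
There are $r_0>0$ and a matrix $B_U(x)$, analytic in $x\in\D_{r_0}$ and in
$U$ near $U^0$, such that
$$y'=\Big(\frac{\Lambda(0,x)}{x^{k+1}}+B_U(x)\Big)y$$
has fundamental solutions $X_j^U=H_jF_j$ on $\widehat\Omega_j\cap\D_{r_0}$,
analytic in $U$, with $H_j=I+O(x^{k+1})$ and $X_j^U=X_{j-1}^UC_j$ on $V_j$.
Here $C$ is given by \eqref{CU} with $\eps=0$.
\end{proposition}

\begin{proof}
We first solve the problem with smooth matrices. Let $\chi$ be a smooth
function of $\arg x$ on $V_j$, equal to $1$ near the clockwise edge and to
$0$ near the other edge. On $V_j$ put
$$Y_j=F_j\big(I+\chi\cdot(U_j-I)\big),\qquad Y_{j-1}=Y_jC_j^{-1},$$
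and put $Y_j=F_j$ between $V_j$ and $V_{j+1}$. Since $F_jU_j=F_{j-1}C_j$ on
$V_j$, this defines a smooth invertible matrix $Y_j$ on $\widehat\Omega_j$.
The matrices $\omega=(\partial Y_j/\partial\bar x)Y_j^{-1}$ agree on the
overlaps and are polynomial in $U$.

Conjugation by $F_j$ multiplies the entry $(l,l')$ by
$\exp\big(-(\lambda_l-\lambda_{l'}+o(1))/(kx^k)\big)$. By \eqref{gap}, this
factor is exponentially small on $V_j$ in the off-diagonal positions allowed
in $U_j$. Hence $Y_jF_j^{-1}-I$ and $\omega$ are $O(x^{k+1})$, uniformly for
$U$ near $U^0$.

On continuous matrix functions on $\ov\D_{r_0}$, with the supremum norm,
consider the operator
$$(Tg)(x)=\frac{x^{k+1}}{\pi}\iint_{\D_{r_0}}
\frac{g(\xi)\,\omega(\xi)}{\xi^{k+1}(\xi-x)}\,d\xi_1d\xi_2,
\qquad\xi=\xi_1+i\xi_2 .$$
Its norm is $O(r_0^{k+2})$, and we choose $r_0$ to make it at most $1/3$. Then
$g=\sum_{\nu\geq0}T^\nu I$ is invertible and analytic in $U$. From $g=I+Tg$
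we get $g=I+O(x^{k+1})$ and, in the sense of distributions,
$\partial g/\partial\bar x=-g\omega$. So $X_j^U=gY_j$ is analytic, has the
required jumps, and satisfies $H_j=X_j^UF_j^{-1}=I+O(x^{k+1})$.

By Cauchy's estimate, $H_j'=O(x^k)$ on slightly narrower sectors. The
single-valued matrix
$$(X_j^U)'(X_j^U)^{-1}=H_j'H_j^{-1}+x^{-k-1}H_j\Lambda(0,x)H_j^{-1}$$
therefore differs from $x^{-k-1}\Lambda(0,x)$ by a matrix $B_U$ which is
bounded near $0$, hence analytic. It is jointly analytic in $(U,x)$ by
Cauchy's formula.
\end{proof}

\subsection{Unfolding the family; the Stokes map}\label{sec:map}
Choose $r<r_0$ so small that \eqref{small} holds for $\eps=0$ and
$A=\Lambda+x^{k+1}B_{U^0}$, and put $P=X_0^{U^0}(x_b)$. Along with the Stokes
matrices we record the value of $X_0$ at the base point. Let $\cV$ be the
affine space of pairs $v=(\Gamma,U)$, where $U$ is as in \eqref{CU} and
$\Gamma$ is any matrix whose diagonal entries are $1$. For $v$ near
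$v^0=(I,U^0)$, define the system
\begin{equation}\label{model}
\cE(\eps,v):\quad
y'=G_v\Big(\frac{\Lambda(\eps,x)}{p_\eps(x)}+B_U(x)\Big)G_v^{-1}y,
\qquad G_v=P\,\Gamma\,X_0^U(x_b)^{-1}.
\end{equation}
Since $G_{v^0}=I$, it satisfies \eqref{small} for small $\eps$ and for $v$ in
a closed ball $\cB$ centred at $v^0$.

For $\eps\in S_s$, apply the construction of \S\ref{sec:stokes} to
$\cE(\eps,v)$, and use the freedom $K$ to make the diagonal entries of
$P^{-1}X_0(x_b)$ equal to $1$. When this is possible, define the \emph{Stokes
map} by
$$\Phi_{s,\eps}(v)=\big(P^{-1}X_0(x_b),\ (\diag C_1)^{-1}C_1,\
C_2,\dots,C_{2k}\big)\in\cV,$$
where $\diag C_1$ is the diagonal part of $C_1$.

\begin{proposition}\label{stokesmap}
For small $\eps\in S_s$ the map $\Phi_{s,\eps}$ is defined on $\cB$, and:
\begin{enumerate}
\item it tends to the identity, uniformly on $\cB$, as $\eps\to0$;
\item for nonresonant $\eps$, the value $\Phi_{s,\eps}(v)$ depends on $v$
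only through the monodromy representation \eqref{monodromy} of $\cE(\eps,v)$;
\item it is analytic in $(\eps,v)$, and the collection $C$ is normalized.
\end{enumerate}
\end{proposition}

\begin{proof}
Continue solutions from $x_b$ counterclockwise along $\partial\D_r$. The $2k$
flags become flags in the space $\C^n$ of initial values at $x_b$. Then
$\Phi_{s,\eps}(v)$ is a fixed rational function of these flags and of the
monodromy along $\partial\D_r$. It is regular on the open set where
consecutive flags are transverse and $P^{-1}X_0(x_b)$ has no zero on its
diagonal.

Take $\eps=0$, with any choice of $j$-paths. As these stay in the $V_j$,
Lemma~\ref{flag}(3) shows that $G_vX_j^U$ is adapted to the $j$-th and
$(j+1)$-st flags. Since $P^{-1}G_vX_0^U(x_b)=\Gamma$, our rational function is
regular at these data and takes the value $v$.

Now let $\eps_\nu\in S_s$ tend to $0$ and let $v_\nu\to v$ in $\cB$. Along a
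subsequence the separatrices converge to $j$-paths for $p_0$, and so the
flags converge by Lemma~\ref{flag}(2). Along this subsequence
$\Phi_{s,\eps_\nu}(v_\nu)$ is eventually defined and tends to $v$. As $\cB$
is compact, this proves the first assertion and (1).

For nonresonant $\eps$, Lemma~\ref{nonres}(1) expresses the flags through
eigenlines of monodromy matrices, for simple eigenvalues which do not depend
on $v$. This gives (2). It also gives (3) at nonresonant $\eps$, in view of
Lemma~\ref{nonres}(2), because the loops can be kept fixed when $\eps$ moves
a little. By Lemma~\ref{flag}(2), $\Phi$ and $\diag C_1$ are continuous for
all small $\eps\in S_s$. So (3) holds everywhere, by Riemann's extension
theorem.
\end{proof}

\begin{corollary}\label{solve}
Let $\cB'$ be the concentric closed ball with half the radius of $\cB$. Let
$\sigma_s:S_s\to\cV$ be analytic and tend to $v^0$ as $\eps\to0$. For small
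$\eps\in S_s$, the equation
$$\Phi_{s,\eps}(v)=\sigma_s(\eps)$$
has exactly one solution $v_s(\eps)$ in $\cB'$. It is analytic in $\eps$ and
tends to $v^0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{stokesmap}, the analytic map
$v\mapsto v-\Phi_{s,\eps}(v)+\sigma_s(\eps)$ tends to the constant $v^0$,
uniformly on $\cB$. By Cauchy's estimates it is, for small $\eps$, a
contraction of $\cB'$ into itself with ratio at most $1/2$. Its fixed point is
the uniform limit of the iterates of $v^0$, which are analytic in $\eps$.
\end{proof}

\section{Glueing under the compatibility condition}\label{sec:glue}

Suppose given, on each $S_s$, a normalized collection $C^s(\eps)$ which is
analytic in $\eps$ and has a limit $C^0$ at $\eps=0$, the same for all $s$.

\begin{compatibility}\label{comp}
There are invertible matrices $\Gamma_s(\eps)$, analytic on $S_s$ and tending
to $I$ as $\eps\to0$, such that
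$$\Gamma_s\,\cM_{s,\eps}(C^s)\,\Gamma_s^{-1}
=\Gamma_{s'}\,\cM_{s',\eps}(C^{s'})\,\Gamma_{s'}^{-1}$$
at any two points of $S_s$ and $S_{s'}$ lying over the same $\eps$. The case
$s=s'$ is included.
\end{compatibility}

This is Condition~4.1 of \cite{HR}, with its trivial cocycle written as
$\Gamma_s^{-1}\Gamma_{s'}$, except that we ask for no limits at the nonzero
points of the discriminant.

\begin{theorem}\label{local}
Under Condition~\ref{comp} there is an analytic family \eqref{family}, with
formal invariants $\Lambda$, whose Stokes matrices over each $S_s$ are $C^s$.
The corresponding solutions satisfy $X_0(x_b)=P\,\Gamma_s(\eps)$ for a
constant matrix $P$.
\end{theorem}

\begin{proof}
Let $K_s$ be the diagonal part of $\Gamma_s$. Replacing $(\Gamma_s,C^s)$ by
$(\Gamma_sK_s^{-1},K_sC^sK_s^{-1})$ preserves the hypotheses, and is undone at
the end by $X_j\mapsto X_jK_s$. So we may assume that
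$\sigma_s=(\Gamma_s,U^s)$ lies in $\cV$, where $U^s$ corresponds to $C^s$ by
\eqref{CU}. Build the family \eqref{model} from the common limit $U^0$, and
let $v_s(\eps)$ be given by Corollary~\ref{solve}.

Take points of $S_s$ and $S_{s'}$ over the same nonresonant $\eps$. By
\eqref{monodromy}, the systems $\cE(\eps,v_s)$ and $\cE(\eps,v_{s'})$ have
the monodromy representations
$$P\,\Gamma_s\,\cM_{s,\eps}(C^s)\,\Gamma_s^{-1}P^{-1}\quad\text{and}\quad
P\,\Gamma_{s'}\,\cM_{s',\eps}(C^{s'})\,\Gamma_{s'}^{-1}P^{-1},$$
and these are equal. Proposition~\ref{stokesmap}(2) gives
$\Phi_{s,\eps}(v_{s'})=\Phi_{s,\eps}(v_s)$, so $v_{s'}=v_s$ by uniqueness. By
continuity the same holds for resonant $\eps$.

The $v_s$ thus define one bounded analytic function $v$ on $\Sigma_0$. By
Riemann's extension theorem it extends analytically across the discriminant,
with $v(0)=v^0$. The family $\cE(\eps,v(\eps))$ has the required properties.
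\end{proof}

\section{Rational forms and the moduli space}

\subsection{Extending a connection to infinity}\label{sec:infty}
We use two classical facts \cite[Chapter~I]{Sa}. Every holomorphic vector
bundle on $\CP^1$ is a sum $\bigoplus\cO(a_l)$. An analytic family of bundles
on $\CP^1$ which is trivial for one value of the parameter is trivial, as a
family, near that value.

Suppose given a family of bundles with connection on $\C$, with a flat frame
$Y$ near $\infty$ whose monodromy along a large counterclockwise circle is
$e^{2\pi iL(\eps)}$. We obtain $L(\eps)$ by applying a fixed branch of the
logarithm to the monodromy. It is then analytic in $\eps$, and triangular or
diagonal in any basis in which the monodromy is. For $Q\in GL(n,\C)$ and an
integer matrix $D=\diag(d_1,\dots,d_n)$, let $E_D$ be the extension to
$\CP^1$ defined by the single-valued frame $Yx^{-L}Qx^D$. In this frame the
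system reads
$$xy'=\big(x^{-D}Q^{-1}LQx^D-D\big)y .$$
So the pole at $\infty$ is at most simple if $Q^{-1}LQ$ is diagonal, or if it
is upper triangular and $d_1\geq\dots\geq d_n$. Note that
$E_{D+I}=E_D\otimes\cO(1)$ and $\deg E_D=\deg E_0+\tr D$. The next lemma does
the work usually done by Bolibruch's permutation lemma.

\begin{lemma}\label{trivial}
Fix $\eps=0$ and $Q$. If $E_D$ has no nonzero section, then $E_{D+D'+I}$ is
trivial for some diagonal integer matrix $D'\geq0$.
\end{lemma}

\begin{proof}
A bundle without sections has degree at most $-n$. So we can choose
$D'\geq0$ of maximal trace such that $E_{D+D'}$ has no section. Then
$E_{D+D'+I}=\bigoplus\cO(a_l)$ with all $a_l\leq0$. By maximality, raising
$d_l'$ by one creates a section. Viewed in $E_{D+D'+I}$, its value at $\infty$
is a nonzero multiple of the $l$-th frame vector. This gives $n$ independent
sections, so all $a_l=0$.
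\end{proof}

\subsection{The realization theorem}
A germ of system is \emph{irreducible} if it has no invariant subbundle of
rank strictly between $0$ and $n$.

\begin{theorem}\label{main}
Fix $k\geq1$, formal invariants $\Lambda$ with
$\re\lambda_1>\dots>\re\lambda_n$, and $R\neq0$. Suppose given normalized
collections $C^s$, analytic on the DS domains $S_s$, which have a common
limit $C^0$ at $\eps=0$ and satisfy Condition~\ref{comp}.
\begin{enumerate}
\item These data are realized by an analytic family
\begin{equation}\label{rational}
y'=\frac{B(\eps,x)}{p_\eps(x)(1-x/R)}\,y,
\end{equation}
with $B$ polynomial of degree at most $k+1$ in $x$, so that the additional
singular points $R$ and $\infty$ are Fuchsian. One can require that
$B(\eps,0)$ be diagonal, that $B(0,0)=\Lambda_0(0)$, and that $n-1$ suitable
coefficients of off-diagonal entries of $B$ be equal to $1$. These conditions
single out the family among its conjugates by matrices independent of $x$.
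\item Suppose that the germ at $\eps=0$ is irreducible. Then, for each small
$\eps$, the system is equivalent on a fixed disk to a polynomial system
\begin{equation}\label{polynomial}
p_\eps(x)y'=(B_0+B_1x+\dots+B_kx^k)y .
\end{equation}
Suppose in addition that the monodromy $M(\eps)$ around all the zeros of
$p_\eps$ can be triangularized analytically in $\eps$, as is the case when
$C^0_1\cdots C^0_{2k}$ has distinct eigenvalues. Then the data are realized
by an analytic family \eqref{polynomial}, normalized as in \textup{(1)}.
\end{enumerate}
\end{theorem}

The constant term is written $\Lambda_0(\eps)$ in \cite{HR}. As in
Theorems~6.2 and~6.3 there, we read this as a diagonal matrix with distinct
eigenvalues.

\begin{proof}
Take the family of Theorem~\ref{local}, with $r<|R|$. Let $Y$ be its
fundamental solution with $Y(x_b)=P$, and let $M(\eps)$ be the monodromy of
$Y$ along $\partial\D_r$. At $\eps=0$ we have $Y=X_0$ and
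$M(0)=(C_1^0\cdots C_{2k}^0)^{-1}$.

(1) Choose a diagonalizable invertible matrix $M_\infty$ with no zero entry.
The fundamental group of $\C\setminus(\ov\D_{r/2}\cup\{R\})$ is freely
generated by $\partial\D_r$ and a large circle. So we can continue $Y$ as a
flat frame of a flat bundle on this domain, with monodromy $M_\infty$ along
the large circle. Write the monodromy around $R$ as $e^{2\pi iL_R(\eps)}$,
with $L_R$ analytic. The frame $Y(x-R)^{-L_R}$ extends the bundle across $R$
with at most a simple pole.

At $\infty$ we use \S\ref{sec:infty}, with $Q$ diagonalizing $M_\infty$. For
very negative $D$ the bundle $E_D$ has no section. By Lemma~\ref{trivial},
some $E_D$ is therefore trivial at $\eps=0$, and hence trivial as a family.
In a global frame the connection has the form \eqref{rational}. The change of
frame over $\ov\D_r$ is an analytic equivalence, so it preserves the modulus.
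A conjugation analytic in $\eps$ makes $B(\eps,0)$ diagonal, with
$B(0,0)=\Lambda_0(0)$. Only diagonal conjugations then remain.

Join the indices $l\neq l'$ by an edge when $B_{ll'}(0,x)\not\equiv0$. If
this graph were disconnected, a nonscalar diagonal projector would commute
with $B(0,x)$. It would act on the solutions at $\eps=0$, preserving the
flags and commuting with the monodromy. In the basis $X_0$ it would be a
nonscalar diagonal matrix commuting with $M_\infty$, which is impossible. So
we can choose a spanning tree and, for each of its $n-1$ edges, a coefficient
of the corresponding entry which is nonzero at $\eps=0$. There is a diagonal
conjugation, analytic in $\eps$ and unique up to a scalar, which makes these
coefficients equal to $1$.

(2) We follow Bolibruch's argument \cite{Bo}. Omit the point $R$, so that
$e^{2\pi iL}=M$, and let $Q_0^{-1}M(0)Q_0$ be upper triangular. Take
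$\eps=0$, $Q=Q_0$, and $D$ with $d_l-d_{l+1}\geq kn^2$. Write
$E_D=\bigoplus\cO(a_l)$ with $a_1\geq\dots\geq a_n$. Adding a multiple of $I$
to $D$, we arrange that $a_1=-1$. The poles of the connection are bounded by
a divisor of degree $k+2$, so for each $m<n$ it induces an $\cO$-linear map
$$\bigoplus_{l\leq m}\cO(a_l)\longrightarrow\bigoplus_{l>m}\cO(a_l+k).$$
This map is nonzero by irreducibility, whence $a_m-a_{m+1}\leq k$. The matrix
$D'$ of Lemma~\ref{trivial} thus has trace $-n-\deg E_D\leq kn^2$, and the
entries of $D+D'+I$ are still nonincreasing.

The bundles $E_{D+D'+I}$ form a trivial family for $(\eps,Q)$ near $(0,Q_0)$.
In a global frame the system has the form \eqref{polynomial} whenever
$Q^{-1}M(\eps)Q$ is upper triangular. If $M(\eps)$ is triangularized by an
analytic $Q(\eps)$, we take $Q_0=Q(0)$ and obtain an analytic family. It is
normalized as before, the graph being connected by irreducibility.

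In general, given any sequence $\eps_\nu\to0$, triangularize $M(\eps_\nu)$ by
unitary matrices $Q_\nu$. A subsequence of these converges to some $Q_0$
which triangularizes $M(0)$, so the polynomial form exists for infinitely
many $\nu$. Hence it exists for all small $\eps$.
\end{proof}

\subsection{The moduli space}
In this subsection, ``limits'' are invertible limits at $0$ and at the regular
points of the discriminant. Call $(C^s)_s$ \emph{admissible} if it satisfies
the hypotheses of Theorem~\ref{main} and the $C^s$ and $\Gamma_s$ have limits.
Two such data are \emph{equivalent} if they are conjugate by analytic diagonal
matrices $K_s$ which have limits.

The classification theorem of \cite{HLR}, which we have not used so far, has
two parts. For any family the $X_j$ can be chosen analytic on $S_s$ and with
limits, the limit at $0$ being independent of $s$. Two families are
analytically equivalent if and only if they have the same formal invariants
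and equivalent Stokes matrices. With it we recover \cite[Theorem~5.3]{HR}.

\begin{corollary}
The modulus is a bijection from the analytic equivalence classes of germs
\eqref{family} with formal invariants $\Lambda$ onto the equivalence classes
of admissible data.
\end{corollary}

\begin{proof}
Given a family, let $P$ be the limit of $X_0(x_b)$ at $\eps=0$. By
\eqref{monodromy} and continuity, $\Gamma_s=P^{-1}X_0(x_b)$ satisfies
Condition~\ref{comp}, so the modulus is admissible. The map is injective by
\cite{HLR}. It is surjective by Theorem~\ref{local}, where the solutions
have limits because $X_0(x_b)=P\,\Gamma_s$ and $C^s$ do.
\end{proof}

\section{Complements}

The additional hypothesis in Theorem~\ref{main}(2) cannot simply be dropped.
The following example contradicts the last clause of \cite[Theorem~5.1]{HR},
and also \cite[Theorem~6.3]{HR}. It does not contradict Kostov's theorem
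\cite{K}, which assumes that no two eigenvalues of the residue at infinity
differ by a nonzero integer; compare \cite[\S2.1]{Kl}.

\begin{example}\label{counter}
Take $n=2$, $k=1$, $p_\eps=x^2+\eps$ and $\Lambda=\diag(1,-1)$. Consider the
family \eqref{model} with $\Gamma=I$ and
$$U_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
U_2=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad u\text{ near }-4 .$$
At $\eps=0$ the monodromy $M$ along $\partial\D_r$ is $(U_1U_2)^{-1}$ in the
basis $X_0$, and its trace is $2+u$. By the implicit function theorem there
is an analytic $u(\eps)$, with $u(0)=-4$, for which
$$\tr M(\eps)=-2+\eps .$$
By Proposition~\ref{stokesmap} and \eqref{monodromy}, the modulus of the
resulting family is admissible; the discriminant here is just $\{0\}$.

The germ at $\eps=0$ is irreducible. Indeed, an invariant line bundle would
contain a solution $\phi(x)x^\alpha e^{\mp1/x}$, with $\phi$ analytic. This
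solution would be an eigenvector of the monodromy, and it would span one of
the two flags. But neither $e_1$ nor $e_2$ is an eigenvector of
$U_1U_2=\left(\begin{smallmatrix}-3&1\\-4&1\end{smallmatrix}\right)$.

Suppose that an analytic family $(x^2+\eps)y'=(B_0(\eps)+B_1(\eps)x)y$ had
the same modulus. The trace of the numerator modulo $p_\eps$ is a formal
invariant, so $B_1$ has eigenvalues $\pm\beta$, with $\beta^2=-\det B_1$
analytic. Computing the monodromy at the Fuchsian point $\infty$ gives
$$\eps=2+\tr M(\eps)=(2\cos\pi\beta)^2 .$$
In particular $\beta(0)\neq0$, so $\beta$ can be chosen analytic. Then $\eps$
is the square of an analytic germ, which is absurd.
\end{example}

On the other hand, the compatibility condition can usually be weakened.

\begin{remark}
Suppose that the nonzero off-diagonal entries of $U^0_1,\dots,U^0_{2k}$
connect the indices $1,\dots,n$. Then the data are realizable as soon as
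$\cM_{s,\eps}(C^s)$ and $\cM_{s',\eps}(C^{s'})$ are conjugate for each
$\eps$, with no condition on the conjugating matrices. To see this, choose
$n-1$ such entries forming a spanning tree, and let $\cV'$ be the affine space
of those $U$ which agree with $U^0$ in these entries. Each $U$ near $U^0$ is
diagonally conjugate to a unique point of $\cV'$, which depends analytically
on $U$. Repeat \S\ref{sec:map} and Section~\ref{sec:glue} with $\cV'$ in place
of $\cV$ and with $G_v=I$, using the freedom $K$ to bring the Stokes matrices
into $\cV'$. For nonresonant $\eps$ the Stokes map now depends only on the
conjugacy class of the monodromy, and $v_s=v_{s'}$ follows as before.
\end{remark}

\end{document}
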